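\documentclass{scrartcl}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PROB}{\mathbf{P}}
\newcommand{\EXP}{\mathbf{E}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\proof}{\noindent\textbf{Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\LARGE\bfseries Hard-margin support vector machines with Gaussian kernel are not Bayes consistent}

\vspace{0.5cm}
Claude. Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract}\\
The hard-margin support vector machine with Gaussian kernel fits all training labels, even if they are noisy. We show that in every fixed dimension this keeps it from approaching the Bayes risk. If both class densities are bounded above and below, the excess error probability stays above a positive constant almost surely. This holds for every sequence of bandwidths, and also if the bandwidth is chosen by an arbitrary rule from exponentially many candidates. For the variant with an offset the same holds for bandwidths above a multiple of $n^{-1/(2d)}$, in particular for every fixed bandwidth.

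\section{Introduction}
\label{se1}

The support vector machine (SVM) of Boser, Guyon and Vapnik (1992) is one of the standard methods of pattern recognition, and it is most often used with the Gaussian kernel. We study it in the usual probabilistic model. Let $(X,Y)$, $(X_1,Y_1)$, $(X_2,Y_2)$, \dots\ be independent and identically distributed with values in $[0,1]^d\times\{-1,1\}$. From the first $n$ observations one constructs a real function $f_n$ and predicts $Y$ by the sign of $f_n(X)$. The quality of a function $f$ is measured by
\[
R(f)=\PROB\{Y\cdot f(X)\le 0\},
\]
and the smallest possible value $R^*$ is the Bayes risk. The rule is called Bayes consistent if $R(f_n)\to R^*$.

Suitably regularized soft-margin SVMs are consistent for all distributions, see Steinwart (2002) and Steinwart and Christmann (2008). The original hard-margin SVM has no regularization parameter and classifies the whole sample correctly. Steinwart (2001) proved its consistency for well separated classes. For overlapping classes, Belkin, Ma and Mandal (2018) observed in experiments that kernel classifiers without training error remain close to optimal. They also showed that the norms of these classifiers grow too fast for the known error bounds to be informative. Fitting noisy labels does not by itself exclude consistency, cf.\ Devroye, Gy\"orfi and Krzy\.zak (1998) and Belkin, Hsu and Mitra (2018).

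Several negative results in fixed dimension are known for regression. Rakhlin and Zhai (2019) showed that minimum norm interpolation with the Laplace kernel is inconsistent in $L_2$ for every bandwidth. Extensions to spaces of finite smoothness are due to Buchholz (2022), Haas et al.\ (2023), Li, Zhang and Lin (2024) and Karhadkar et al.\ (2026). These results do not cover the Gaussian kernel. For this kernel Beaglehole, Belkin and Pandit (2023) treat periodic data on a grid. Mallinar et al.\ (2022) and Medvedev, Vardi and Srebro (2024) treat random designs, the latter with varying bandwidth, but they rely on an unproved ansatz which replaces the eigenfunctions by Gaussian variables.

A large $L_2$ error does not imply a large error probability. Indeed, Muthukumar et al.\ (2021), McRae et al.\ (2022) and Kaushik et al.\ (2023) exhibit models where interpolation or the hard-margin SVM is consistent for classification although regression is inconsistent. Negative results for classification were obtained by Kornowski, Yehudai and Shamir (2023) for univariate ReLU networks. To our knowledge it has remained open, even for a fixed bandwidth, whether the Gaussian hard-margin SVM can be Bayes consistent for noisy labels in fixed dimension.

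In this article we give a negative answer for all dimensions and all bandwidths. The difficulty is that the SVM might fit each wrong label by a dip of negligible volume. Neither its norm nor its values are bounded in a way that would exclude this. For bandwidths above the typical distance of the data points we therefore argue as follows. We first show that a fixed fraction of the sample consists of support vectors whose label agrees with the Bayes rule. Consequently the SVM has the wrong sign, or modulus less than one, on a set of substantial measure. Near most points where the modulus is less than one the SVM turns out to be regular, and there the dips cannot be narrow. For smaller bandwidths a direct argument applies. Both cases use a bound on the dual coefficients which depends essentially only on the nearby data.

Three ideas in the proof come from other work. The Gaussian norm is written as an integral over $\C^d$, as in Bargmann (1961) and Steinwart, Hush and Scovel (2006). Lemma~\ref{le6} is a variant of a result of Donnelly and Fefferman (1988) on the local growth of analytic functions. Lemma~\ref{le7} is a simple case of the two-sided relation between compression size and risk due to Campi and Garatti (2023). We include proofs of both lemmas.

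We use the following notation. The Euclidean norm and the maximum norm on $\C^d$ are $|\cdot|$ and $|\cdot|_\infty$, and $z^2=\sum_l z_l^2$. Lebesgue measure is denoted by $\vol$ and cardinality by $\#$. For a multi-index $k$ the symbols $|k|$, $k!$ and $t^k$ have their usual meaning. The degree of a polynomial $P$ is its total degree, and $\|P\|_1$ is the sum of the moduli of its coefficients. Note that $\|PQ\|_1\le\|P\|_1\|Q\|_1$ and $\|P(a+\cdot)\|_1\le(1+|a|_\infty)^{\deg P}\|P\|_1$.

Section~\ref{se2} defines the classifier, Section~\ref{se3} contains the main results, and Section~\ref{se4} their proofs.

\section{The hard-margin support vector machine}
\label{se2}

For a bandwidth $h>0$ let
\[
K_h(x,z)=\exp\left(-\frac{|x-z|^2}{2h^2}\right),
\]
and let $\|\cdot\|$ be the norm of the reproducing kernel Hilbert space of $K_h$. The hard-margin SVM is $f_{n,h}=u+b$, where $u$ has minimal norm subject to
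\[
Y_i\cdot(u(X_i)+b)\ge1\qquad(i=1,\dots,n).
\]
In the SVM \emph{without offset} we fix $b=0$. In the SVM \emph{with offset} the number $b$ is free; if all labels agree, we take $u=0$ and $b=Y_1$.

If the $X_i$ are distinct, the kernel matrix is positive definite and the solution exists and is unique. It is characterized by feasibility and the Kuhn--Tucker conditions
\begin{equation}
\label{kkt}
u=\sum_{i=1}^n\alpha_iY_iK_h(\cdot,X_i),\qquad\alpha_i\ge0,\qquad\alpha_i\cdot(Y_if_{n,h}(X_i)-1)=0,
\end{equation}
together with $\sum_i\alpha_iY_i=0$ if there is an offset. The $\alpha_i$ are unique, and in both cases
\begin{equation}
\label{norm}
\|u\|^2=\sum_{i=1}^n\alpha_i .
\end{equation}
We call $X_i$ a support vector if $\alpha_i>0$.

\section{Main results}
\label{se3}

We impose the following condition on the distribution.

\medskip
\noindent\textbf{(A)} For $y\in\{-1,1\}$ the measure $\PROB\{X\in\cdot\,,Y=y\}$ has a density $p_y$ with $1/B\le p_y\le B$ on $[0,1]^d$ for some $B>1$, and $p_1\ne p_{-1}$ almost everywhere.
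\medskip

The Bayes rule is then $g^*=\operatorname{sign}(p_1-p_{-1})$. No smoothness is assumed. For example, (A) holds if $X$ is uniform and $Y$ arises from an arbitrary measurable classifier by flipping the label with probability $\varepsilon\in(0,1/2)$.

Our first theorem says that the support vectors cannot be confined to the noisy observations.

\begin{theorem}
\label{th1}
Let $d\ge1$ and assume (A). There are $\delta\in(0,1)$ and $C_*>0$ such that almost surely, for all sufficiently large $n$,
\[
\#\{i\le n:\ \alpha_i>0,\ Y_i=g^*(X_i)\}\ge\delta n .
\]
This holds simultaneously for all $h\ge C_*n^{-1/d}$ for the SVM without offset, and for all $h\ge C_*n^{-1/(2d)}$ for the SVM with offset.
\end{theorem}

We use it to prove our main result.

\begin{theorem}
\label{th2}
Let $d\ge1$ and assume (A). There is $c>0$, depending only on the distribution of $(X,Y)$, with the following property. Let $H_n\subset(0,\infty)$ be nonempty deterministic sets with $\#H_n\le e^{cn}$. Then the SVM without offset satisfies
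\[
\liminf_{n\to\infty}\ \min_{h\in H_n}R(f_{n,h})\ge R^*+c\qquad\text{almost surely.}
\]
The same holds for the SVM with offset if $H_n\subset[C_*n^{-1/(2d)},\infty)$ for all large $n$.
\end{theorem}

\noindent\textbf{Remark 1.} The choice $H_n=\{h_n\}$ covers every sequence of bandwidths. Because of the minimum, the bound also applies to cross-validation over $H_n$, and even to an oracle which knows the distribution. We do not determine the best constant $c$.

\medskip
\noindent\textbf{Remark 2.} With an offset, some restriction on $h$ is necessary. For a fixed sample and $h\to0$ the kernel matrix tends to the identity. Then (\ref{kkt}) gives $\alpha_i\to1-Y_i\bar Y$ and $b\to\bar Y$, where $\bar Y$ is the mean label, so $f_{n,h}\to\bar Y$ off the sample. If $g^*$ is constant, very small bandwidths therefore yield consistency for a trivial reason. We make no claim for the SVM with offset in the range $h<C_*n^{-1/(2d)}$.

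\medskip
The result carries over to gradient descent for the logistic loss without early stopping.

\begin{corollary}
\label{co1}
Assume (A), let $H_n$ be as in Theorem~\ref{th2}, and let $\hat h_n\in H_n$ be arbitrary. Set $f_n^{(0)}=0$ and
\[
f_n^{(t+1)}=f_n^{(t)}+\frac1n\sum_{i=1}^n\frac{Y_i\cdot K_{\hat h_n}(\cdot,X_i)}{1+\exp(Y_if_n^{(t)}(X_i))}.
\]
Then $\liminf_{n\to\infty}\lim_{t\to\infty}R(f_n^{(t)})\ge R^*+c$ almost surely.
\end{corollary}

\proof The recursion is gradient descent for the logistic loss on separable data in the span of the functions $K_{\hat h_n}(\cdot,X_i)$. By Theorem~3 in Soudry et al.\ (2018), $f_n^{(t)}/\log t$ converges to the SVM without offset. The limit is real analytic and not identically zero, so its zero set is a null set. Hence $R(f_n^{(t)})\to R(f_{n,\hat h_n})$, and Theorem~\ref{th2} applies. \qed

\section{Proofs}
\label{se4}

We rescale so that the typical distance of the data points is one. Put
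\[
D=n^{1/d},\qquad\Omega=[0,D]^d,\qquad x_i=DX_i,\qquad y_i=Y_i,\qquad\lambda=Dh .
\]
We regard $u$, $f=u+b$ and $g^*$ as functions of the rescaled variable. Thus
\[
u(z)=\sum_i\alpha_iy_i\exp\left(-\frac{(z-x_i)^2}{2\lambda^2}\right),
\]
which is an entire function on $\C^d$. It satisfies
\begin{equation}
\label{entire}
|u(\xi+\mathrm{i}\eta)|\le e^{|\eta|^2/(2\lambda^2)}\sum_i\alpha_ie^{-|\xi-x_i|^2/(2\lambda^2)}\qquad(\xi,\eta\in\R^d).
\end{equation}
Unless stated otherwise, $C$ denotes constants which depend only on $d$ and $B$ and may change from line to line.

A \emph{scale} is a number $m\ge1$ of the form $2^lD$ with $l\in\mathbb Z$. An \emph{$m$-cube} is a set $Q=m\cdot(v+[0,1]^d)$ with $v\in\mathbb Z^d$, and $Q^*$ is the concentric cube of side $3m$. For $m\le D$ the set $\Omega$ is a union of $m$-cubes.

Given a scale $m$ and a sample point $x_j$ we write
\begin{equation}
\label{local}
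\tau=\frac{m^2}{\lambda^2},\qquad t_i=\frac{x_i-x_j}{m},\qquad\beta_i=\alpha_iy_ie^{-\tau|t_i|^2/2},\qquad\mu_k=\sum_i\beta_it_i^k .
\end{equation}
Expanding the exponential function gives
\begin{equation}
\label{taylor}
F(s):=e^{\tau s^2/2}u(x_j+ms)=\sum_i\beta_ie^{\tau s\cdot t_i}=\sum_k\frac{\tau^{|k|}\mu_k}{k!}s^k
\end{equation}
and
\begin{equation}
\label{fock}
\|u\|^2=\sum_{i,l}\beta_i\beta_le^{\tau t_i\cdot t_l}=\sum_k\frac{\tau^{|k|}\mu_k^2}{k!}.
\end{equation}

\subsection{Proof of Theorem \ref{th1}}

\begin{lemma}
\label{le1}
Let $P\ne0$ be a real polynomial of degree at most $\ell$, where $\ell\ge1$, and let $Q\subset[-2,2]^d$ be an axis-parallel cube of side at least one. Then for all $\theta>0$
\[
\vol\{t\in Q:\ |P(t)|\le\theta^\ell\|P\|_1\}\le C\theta .
\]
\end{lemma}

\proof Brudnyi and Ganzburg (1973) showed that
\[
\sup_Q|P|\le\left(\frac{4d\vol(Q)}{\vol(E)}\right)^{\ell}\sup_E|P|
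\]
for every $E\subset Q$ of positive measure. An expansion in products of Chebyshev polynomials gives $\|P\|_1\le C^\ell\sup_Q|P|$. Now take for $E$ the set in the assertion. \qed

\begin{lemma}
\label{le2}
Set $C_0=9de^2$. Let $\Phi$ be entire with $|\Phi(s)|\le Ae^{\tau|s|^2}$ on $\C^d$, let $\ell\ge C_0\tau$, and let $P$ be the Taylor polynomial of $\Phi$ at $0$ of degree $\lfloor\ell\rfloor$. Then
\[
|\Phi(s)-P(s)|\le2A\,(C_0\tau/\ell)^{\ell/2}\qquad(|s|\le3\sqrt d).
\]
\end{lemma}

\proof Put $r=\sqrt{\ell/\tau}\ge6\sqrt d$. By Cauchy's inequality the homogeneous part of degree $l$ is at most $Ae^{\ell}(3\sqrt d/r)^l$ on $|s|\le3\sqrt d$. Sum over $l>\ell$. \qed

Next we collect the properties of the sample that we need. Given constants $C_1>0$ and $\kappa,\theta\in(0,1)$, we call an $m$-cube $Q$ \emph{good} if the following three conditions hold.
\begin{enumerate}
\item[(G1)] $Q^*$ contains at most $C_1m^d$ sample points.
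\item[(G2)] Let $x_j\in Q^*$, let $Z$ be any set of other sample points in $Q^*$, and put $\zeta=(\#Z+1)^{1/d}$. Then there is a real polynomial $p$ with $p(0)=1$, $p((x_i-x_j)/m)=0$ for $x_i\in Z$, and
\[
\deg p\le C_1\zeta,\qquad\log\|p\|_1\le C_1\left(\zeta\log(2+m/\zeta)+m^{2/3}\right).
\]
\item[(G3)] If $Q\subset\Omega$, then for every $x\in Q$ and every real polynomial $P\ne0$ of degree at most $\kappa m$ there is $x_i\in Q$ with
\[
y_i\cdot P((x_i-x)/m)<-\theta^{\kappa m}\|P\|_1 .
\]
\end{enumerate}
By (G1), the polynomial in (G2) always satisfies $\deg p\le Cm$ and $\|p\|_1\le e^{Cm}$. By (G3) with $P=\pm1$, a good cube in $\Omega$ contains both labels.

\begin{lemma}
\label{le3}
There are $C_1,\kappa,\theta$, depending only on $d$ and $B$, such that every $m$-cube is good with probability at least $1-Ce^{-\sqrt m}$.
\end{lemma}

\proof We may assume that $m$ is large. The density of $x_i$ is at most $2B/n$, so Chernoff's bound shows that (G1) fails with probability at most $e^{-m}$.

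\emph{In the first step} we consider (G3). Choose $\theta$ such that the bound in Lemma~\ref{le1} is at most $1/2$. Given $x_1\in Q$, the event $y_1P((x_1-x)/m)<-\theta^{\kappa m}\|P\|_1$ then has probability at least $\varepsilon=1/(4B^2)$. As $x$ and $P$ vary, these events form a class of VC dimension at most $v=(\kappa m+1)^d+1$. The number $N$ of sample points in $Q$ is at least $m^d/B$, except with probability $e^{-m^d/(4B)}$. Given $N$, the $\varepsilon$-net theorem (Blumer et al.\ (1989)) bounds the probability that one of the events contains no observation by $2(2eN/v)^v2^{-\varepsilon N/2}$. For small $\kappa$ this is at most $2e^{-\varepsilon N/4}$.

\emph{In the second step} we bound generalized Vandermonde determinants from below. Let $\phi_1=1,\phi_2,\dots$ be the monomials ordered by degree. For $z\ge2$ the degree $\ell_z$ of $\phi_z$ satisfies $1\le\ell_z\le dz^{1/d}$. For $s_1,\dots,s_z\in[-1,2]^d$ put $\Delta_z=\det(\phi_a(s_l))_{a,l\le z}$. As a function of $s_l$, the quotient $\Delta_l/\Delta_{l-1}$ is a polynomial in which $\phi_l$ has coefficient one. By Lemma~\ref{le1},
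\[
\int_{[-1,2]^d}|\Delta_l/\Delta_{l-1}|^{-1/(2\ell_z)}\,ds_l\le C\qquad(2\le l\le z).
\]
Hence the integral of $|\Delta_z|^{-1/(2\ell_z)}$ over all variables is at most $C^z$.

Map $Q^*$ onto $[-1,2]^d$ by a translation and division by $m$. Let $s_i$ be the image of $x_i$, and let $\Delta(U)$ be the determinant belonging to a set $U$ of sample points in $Q^*$. Then
\[
\EXP\sum_{\#U=z}|\Delta(U)|^{-1/(2\ell_z)}\le\binom nz\left(\frac{Cm^d}{n}\right)^z\le\left(\frac{Cm^d}{z}\right)^z .
\]
We apply Markov's inequality with the factor $e^{z+\sqrt m}$ and sum over $z$. With probability at least $1-e^{-\sqrt m}$, all sets $U$ with $z=\#U\ge2$ satisfy
\begin{equation}
\label{det}
|\Delta(U)|\ge e^{-zT_z},\qquad\text{where}\quad T_z=C\left(z^{1/d}\log(2+m/z^{1/d})+\sqrt m\right).
\end{equation}

\emph{In the third step} we deduce (G2) from (G1) and (\ref{det}). Let $U=Z\cup\{x_j\}$ have $z\ge2$ elements and put $v_i=(\phi_a(s_i))_{a\le z}$. Enlarging $C$, we have $|v_i|\le e^{T_z}$. Define $\rho$ by $2z\rho=e^{-6T_z}$.

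Suppose that $x_j\in U'\subset U$ and that $v_j$ has distance less than $\rho$ from a linear combination $\sum c_iv_i$ of the other vectors of $U'$. The first coordinate shows that $|c_i|\ge1/(2z)$ for some $i$. This $v_i$ has distance at most $2z\rho$ from the span of the other vectors of $U'$. So the volume of the parallelepiped spanned by $U'$ is at most $2z\rho$ times that spanned by $U'\setminus\{x_i\}$.

Starting with $U'=U$, we remove such points as long as possible. After $r$ removals we have $e^{-zT_z}\le e^{-6rT_z}e^{zT_z}$, hence $r\le z/3$. When the process stops, the component $v^\perp$ of $v_j$ orthogonal to the other remaining vectors has length at least $\rho$. The polynomial with coefficient vector $v^\perp/|v^\perp|^2$ equals one at $s_j$ and vanishes at the other remaining points. Its degree is at most $dz^{1/d}$ and its $\|\cdot\|_1$-norm is at most $e^{CT_z}$.

If $r\ge1$, we repeat this construction with the set consisting of $x_j$ and the removed points. This set has at most $z/3+1\le2z/3$ elements. So the sizes decrease geometrically, and by (G1) there are at most $C\log(2m)$ rounds. The product of the resulting polynomials has degree at most $C\zeta$, and the logarithm of its norm is at most $C(\zeta\log(2+m/\zeta)+\sqrt m\log(2m))$. Moving the origin to $s_j$ gives $p$. \qed

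For $m_0\ge1$ we call $x\in\Omega$ \emph{$m_0$-regular} if, for every scale $m\ge m_0$, all $m$-cubes within distance $m^3$ of $x$ are good. This property does not involve $h$. By (G1) an $m_0$-regular point satisfies
\begin{equation}
\label{count}
\#\{i:\ |x_i-x|\le r\}\le C(r+m_0)^d\qquad(r\ge0).
\end{equation}

\begin{lemma}
\label{le4}
For every $\varepsilon>0$ there is $m_0$ such that almost surely, for all large $n$, the points of $\Omega$ which are not $m_0$-regular have measure at most $\varepsilon n$.
\end{lemma}

\proof Put $m_n=n^{1/(9d)}$. At most $C(D+m^3)^d$ of the $m$-cubes lie within distance $m^3$ of $\Omega$. By Lemma~\ref{le3} and the Borel--Cantelli lemma, all these cubes with $m>m_n$ are good for large $n$.

Let $V$ be the measure of the points of $\Omega$ which violate regularity at a scale in $[m_0,m_n]$. Then $\EXP V\le n\sum_{m\ge m_0}Cm^{2d}e^{-\sqrt m}$, where the sum runs over scales. This is at most $\varepsilon n/2$ for large $m_0$. Changing one observation changes $V$ by at most $Cm_n^{3d}=Cn^{1/3}$. McDiarmid's inequality gives $\PROB\{V>\varepsilon n\}\le\exp(-\varepsilon^2n^{1/3}/C)$, which is summable. \qed

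The sum of all $\alpha_i$ may be dominated by a few close pairs with opposite labels. The next lemma shows that such pairs have little effect at regular points.

\begin{lemma}
\label{le5}
Consider the SVM without offset and any $\lambda>0$. If $x_0\in\Omega$ is $m_0$-regular, then
\[
\sum_{i:\,|x_i-x_0|\le r}\alpha_i\le\exp\left(C(m_0+\lambda^2+\sqrt r)\right)\qquad(r\ge0).
\]
\end{lemma}

\proof Move the origin to $x_0$. Write $z=\xi+\mathrm i\eta$ and $d\nu=(\pi\lambda^2)^{-d}e^{-2|\eta|^2/\lambda^2}d\xi\,d\eta$. The reproducing formula of Bargmann (1961), applied to $e^{z^2/(2\lambda^2)}\Phi(z)$, states that every entire $\Phi\in L_2(\nu)$ satisfies
\[
\Phi(x)=\int\Phi(z)\,\overline{e^{-(z-x)^2/(2\lambda^2)}}\,d\nu(z)\qquad(x\in\R^d).
\]
Since $f=u$, it follows that
\begin{equation}
\label{repro}
\sum_i\alpha_iy_i\Phi(x_i)=\int\Phi\bar f\,d\nu .
\end{equation}
Let $M$ be a large constant, and consider scales $m\ge\max\{m_0,M,M\lambda^2\}$. Put
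\[
G_m(z)=e^{-z^2/m^4},\qquad A(m)=\sum_i\alpha_iG_m(x_i),\qquad E(m)=\int|G_m||f|^2d\nu .
\]
The constants $C$ in the next two steps do not depend on $M$. From $|x_i|^2\le2|\xi|^2+2|x_i-\xi|^2$ and $m^2\ge\lambda$ we get
\begin{equation}
\label{shift}
\sum_i\alpha_ie^{-|x_i-\xi|^2/(8\lambda^2)}\le A(2m)\,e^{|\xi|^2/(8m^4)}\qquad(\xi\in\R^d).
\end{equation}

\emph{In the first step} we show
\begin{equation}
\label{energy}
E(m)\le2A(m)+Ce^{-m^{3/2}/4}A(2m)^2 .
\end{equation}
By (\ref{entire}), (\ref{shift}) and $m^2\ge2\lambda$,
\[
|G_m(z)||f(z)|^2e^{-2|\eta|^2/\lambda^2}\le A(2m)^2\exp\left(-\frac34\left(\frac{|\xi|^2}{m^4}+\frac{|\eta|^2}{\lambda^2}\right)\right).
\]
In particular we may take $\Phi=G_mf$ in (\ref{repro}). By (\ref{kkt}) we have $\alpha_iy_if(x_i)=\alpha_i$, so
\[
A(m)=\int\operatorname{Re}G_m\cdot|f|^2d\nu .
\]
Outside $W=\{|\xi||\eta|>m^4/2\}$ the argument of $G_m$ has modulus at most one, hence $\operatorname{Re}G_m\ge|G_m|/2$. On $W$ we have $|\xi|^2/m^4+|\eta|^2/\lambda^2\ge m^2/\lambda$. Therefore
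\[
A(m)\ge\frac{E(m)}2-\frac32\int_W|G_m||f|^2d\nu\ge\frac{E(m)}2-\frac32\left(\frac{4m^2}{\lambda}\right)^de^{-m^2/(2\lambda)}A(2m)^2 .
\]
Since $m^2/\lambda\ge m^{3/2}$, this proves (\ref{energy}).

\emph{In the second step} we show
\begin{equation}
\label{mass}
A(m)\le e^{Cm}E(m)^{1/2}+\left(Cm^{3d}e^{-Mm/8}+e^{-m^2/2}\right)A(2m).
\end{equation}
Let $|x_j|\le m^3$, let $Q$ be an $m$-cube containing $x_j$, and use the notation (\ref{local}). Note that $\tau\ge Mm$. Take $p$ from (G2), where $Z$ consists of all other sample points in $Q^*$. For $x_i\notin Q^*$ we have $|t_i|\ge1$, so for large $M$
\[
|\beta_ip(t_i)|\le\alpha_ie^{Cm}|t_i|^{Cm}e^{-\tau|t_i|^2/2}\le\alpha_ie^{-\tau/8}e^{-|x_i-x_j|^2/(8\lambda^2)}.
\]
Evaluating $\sum_i\beta_ip(t_i)$ and using (\ref{shift}), we obtain
\begin{equation}
\label{single}
\alpha_j\le e^{Cm}\max_{|k|\le Cm}|\mu_k|+e^{-Mm/8}A(2m)/G_m(x_j).
\end{equation}
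Now apply (\ref{repro}) to $\Phi_k(z)=((z-x_j)/m)^ke^{-(z-x_j)^2/(2\lambda^2)}$. The Cauchy--Schwarz inequality gives
\[
\mu_k^2\le E(m)\int|\Phi_k|^2|G_m|^{-1}d\nu .
\]
Since $|x_j|\le m^3$, we have $|G_m(z)|^{-1}\le G_m(x_j)^{-1}\exp(1+2|z-x_j|^2/m^2)$. Moreover,
\[
|\Phi_k(z)|^2e^{-2|\eta|^2/\lambda^2}\le\exp\left(|k|\frac{|z-x_j|^2}{m^2}-\frac{|z-x_j|^2}{\lambda^2}\right).
\]
For large $M$ we have $|k|+2\le\tau/2$, and so $\mu_k^2\le e\,2^dE(m)/G_m(x_j)$.

We insert this in (\ref{single}), multiply by $G_m(x_j)\le1$, and sum over the at most $Cm^{3d}$ points with $|x_j|\le m^3$. All other points satisfy $G_m(x_j)\le e^{-m^2/2}G_{2m}(x_j)$. This proves (\ref{mass}).

\emph{In the third step} we iterate. Insert (\ref{energy}) in (\ref{mass}) and use $e^{Cm}\sqrt{2A(m)}\le A(m)/2+e^{2Cm}$. We obtain a constant $C_2$, independent of $M$, such that for sufficiently large $M$
\[
A(m)\le e^{C_2m}+\tfrac12e^{-C_2m}A(2m).
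\]
Thus $a(m)=e^{-C_2m}A(m)$ satisfies $a(m)\le1+a(2m)/2$. Since $a(m)\le\sum_i\alpha_i<\infty$ for all $m$, we conclude $a(m)\le2$. The assertion follows by taking the smallest scale $m\ge\max\{m_0,M,M\lambda^2,\sqrt r\}$, for which $G_m\ge1/e$ on the ball of radius $r$. \qed

\noindent\textbf{Proof of Theorem \ref{th1}.} Fix $w\in(0,e^{-10}]$ so small that
\begin{equation}
\label{w}
C_0\sqrt w\le\kappa\qquad\text{and}\qquad(C_0w/\kappa)^{1/2}\le\theta/(2e^6),
\end{equation}
and put $\gamma=w/100$. Let $m$ be the largest scale not exceeding $\min\{D,w\lambda^2\}$, and let $\tau=m^2/\lambda^2$. There are two cases:
\begin{itemize}
\item In the \emph{global case} $w\lambda^2\ge D$ we have $m=D$ and $\tau\le wm$.
\item In the \emph{local case} $w\lambda^2<D$ we have $wm/2<\tau\le wm$.
\end{itemize}
We shall take $C_*\ge w^{-1/2}$. Then the SVM with offset occurs only in the global case.

The number $\delta$ is chosen in the second step below. Since polynomials are dense in $L_2$, there is a polynomial $P_0$ with $\PROB\{g^*(X)P_0(X)<1\}\le\delta$. By Lemma~\ref{le4} there is $m_0$ such that three quarters of $\Omega$ are $m_0$-regular. Almost surely, for large $n$, this holds and at most $2\delta n$ of the $X_i$ satisfy $g^*(X_i)P_0(X_i)<1$. We work on this event. By taking $C_*$ and $n$ large we can make $m$ exceed any bound depending on $w$, $\delta$, $P_0$ and $m_0$, and we use this freely. In particular $m\ge m_0$.

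Assume that the assertion fails for some $h$. Let $Z_0$ be the set of support vectors with $Y_i=g^*(X_i)$ or $g^*(X_i)P_0(X_i)<1$. Then $\#Z_0\le3\delta n$, and all other support vectors satisfy
\begin{equation}
\label{sign}
y_iP_0(x_i/D)\le-1 .
\end{equation}
We derive a contradiction to (G3) in four steps.

\emph{In the first step of the proof} we find a support vector $x_j$ in a good $m$-cube $Q\subset\Omega$ such that, in the notation (\ref{local}),
\begin{equation}
\label{peak}
\alpha_i\le\alpha_je^{\gamma m|t_i|}\ \text{ for all }i,\qquad\#(Z_0\cap Q^*)\le C_w\delta m^d,\qquad\sum_ie^{-|t_i|^2}\le C_wm^d .
\end{equation}
Here $C_w$ depends only on $d$, $B$ and $w$. In the global case we take $Q=\Omega$ and let $\alpha_j$ be maximal.

In the local case let $x_0$ be $m_0$-regular, and let $j$ maximize $\alpha_je^{-\gamma|x_j-x_0|}$. Denote the maximum by $\alpha^*$. The first part of (\ref{peak}) follows from the triangle inequality. By (G3) there is a sample point $x_l$ with $|x_l-x_0|\le\sqrt d\,m$. Using (\ref{count}) and $m_0\le m\le\lambda^2$ we get
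\[
1\le|f(x_l)|\le\alpha^*\sum_i\exp\left(\gamma|x_i-x_0|-\frac{|x_i-x_l|^2}{2\lambda^2}\right)\le\alpha^*e^{C\lambda^2}.
\]
Together with Lemma~\ref{le5}, this shows that $r=|x_j-x_0|$ satisfies $\gamma r\le C(\lambda^2+\sqrt r)$. Since $\lambda^2\le2m/w$, we have $r\le Lm$ with a constant $L$ depending only on $d$, $B$ and $w$. Hence an $m$-cube $Q\subset\Omega$ containing $x_j$ is good, and (\ref{count}) gives the third part of (\ref{peak}).

Finally, the average over $x_0\in\Omega$ of $\#\{x_i\in Z_0:|x_i-x_0|_\infty\le(L+2)m\}$ is at most $3\delta(2L+4)^dm^d$. By Markov's inequality we can choose the regular point $x_0$ such that this number is at most twice that bound. This gives the second part of (\ref{peak}).

\emph{In the second step of the proof} we show that
\begin{equation}
\label{moment}
\alpha_j\le e^{4\gamma m}\mu^*,\qquad\text{where}\quad\mu^*=\max_{|k|\le\gamma m}|\mu_k| .
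\end{equation}
For $x_l\in Q^*$ let $p_l$ be the polynomial from (G2) for the point $x_l$ and the set $Z=(Z_0\cap Q^*)\setminus\{x_l\}$. Put
\[
q_l(t)=P_0((x_j+mt)/D)\cdot p_l(t-t_l)^2 .
\]
By (\ref{peak}) we have $\zeta\le(C_w\delta)^{1/d}m+1$ in (G2), and $a\log(2+1/a)\to0$ as $a\to0$. So we can fix $\delta$, depending only on $d$, $B$ and $w$, such that for large $m$ each polynomial $q\in\{p_l,q_l\}$ satisfies
\[
\deg q\le\gamma m\qquad\text{and}\qquad2^{\deg q}\|q\|_1\le e^{\gamma m}.
\]
Each such $q$ is bounded by $e^{\gamma m}$ on $[-2,2]^d$, and
\[
\Big|\sum_{x_i\in Q^*}\beta_iq(t_i)\Big|\le e^{\gamma m}(\mu^*+T),\qquad\text{where}\quad T=\sum_{x_i\notin Q^*}|\beta_i||t_i|^{\gamma m}.
\]
Let $x_l\in Q^*\setminus Z_0$ be a support vector and take $q=q_l$. The terms with $x_i\in Z_0$ vanish. By (\ref{sign}) all other terms are nonpositive, and the $l$-th term is at most $-|\beta_l|$. Hence
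\[
|\beta_l|\le e^{\gamma m}(\mu^*+T).
\]
If $x_j\notin Z_0$, this bounds $\alpha_j=|\beta_j|$. Otherwise we take $q=p_j$ and apply the last bound to the at most $C_1m^d$ terms with $x_l\in Q^*\setminus Z_0$. In both cases $\alpha_j\le e^{3\gamma m}(\mu^*+T)$.

In the global case $T=0$. In the local case $|t_i|\ge1$ for $x_i\notin Q^*$, so (\ref{peak}) and $\tau\ge wm/2$ give
\[
T\le\alpha_j\sum_{|t_i|\ge1}e^{-wm|t_i|^2/5}\le\alpha_jC_wm^de^{-wm/10}\le\tfrac12e^{-3\gamma m}\alpha_j .
\]
This proves (\ref{moment}).

\emph{In the third step of the proof} we treat the global case. Here $n=m^d$ and $m/\tau\ge e^{10}$. By (\ref{fock}) we have $\mu^*\le\|u\|(m/\tau)^{\gamma m/2}$. With (\ref{norm}) and (\ref{moment}) this yields
\[
\|u\|^2\le n\alpha_j\le e^{5\gamma m}(m/\tau)^{\gamma m/2}\|u\|,\qquad\text{hence}\qquad\sum_i\alpha_i\le(m/\tau)^{2\gamma m}.
\]
Because of (\ref{entire}) we can apply Lemma~\ref{le2} to $s\mapsto u(x_j+ms)$ with $A=(m/\tau)^{2\gamma m}$ and $\ell=\kappa m$. By (\ref{w}) the error is at most $2(\tau/m)^{\kappa m/4-2\gamma m}<1$. So the Taylor polynomial $P$ satisfies $y_i(P(t_i)+b)>0$ for all $i$. This contradicts (G3).

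\emph{In the fourth step of the proof} we treat the local case. By (\ref{peak}) and $|s||t_i|\le|s|^2+|t_i|^2/4$, the function $F$ in (\ref{taylor}) satisfies
\[
|F(s)|\le\alpha_je^{\tau|s|^2}\sum_ie^{\gamma m|t_i|-\tau|t_i|^2/4}\le\alpha_je^{2\gamma m}e^{\tau|s|^2}.
\]
Let $P$ be its Taylor polynomial of degree $\lfloor\kappa m\rfloor$. For $|k|\le\gamma m$ we have $\tau^{|k|}/k!\ge1$, because $\tau\ge\gamma m$. Hence $\|P\|_1\ge\mu^*\ge\alpha_je^{-4\gamma m}$. Lemma~\ref{le2} and (\ref{w}) give, for $x_i\in Q$,
\[
|F(t_i)-P(t_i)|\le2\alpha_je^{2\gamma m}(C_0w/\kappa)^{\kappa m/2}\le\theta^{\kappa m}\|P\|_1 .
\]
Since $y_iF(t_i)>0$, we get $y_iP(t_i)>-\theta^{\kappa m}\|P\|_1$ for all $x_i\in Q$. This again contradicts (G3). \qed

\subsection{Proof of Theorem \ref{th2}}

\begin{lemma}
\label{le6}
For $\varepsilon,L>0$ there is $\Lambda=\Lambda(d,\varepsilon,L)$ with the following property. If $P$ is a polynomial of degree at most $\ell$, where $\ell\ge1$, then
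\[
\sup\{|P(s+\omega)|:\ \omega\in\C^d,\ |\omega|_\infty\le L/\ell\}\le\Lambda|P(s)|
\]
for all $s\in[-1,1]^d$ outside a set of measure at most $\varepsilon$.
\end{lemma}

\proof First let $d=1$, and let $P\ne0$ have complex coefficients and zeros $a_l$. From $|1+v|^2\le\exp(2\operatorname{Re}v+|v|^2)$ we get
\[
\frac{|P(s+\omega)|}{|P(s)|}\le\exp\left(|\omega|\,\Big|\sum_l\frac1{s-a_l}\Big|+\frac{|\omega|^2}2\sum_l\frac1{|s-a_l|^2}\right).
\]
The modulus of the first sum exceeds $C\ell/\varepsilon$ only on a subset of $\R$ of measure at most $\varepsilon/2$. This is the weak type inequality for the Cauchy transform, cf.\ Macintyre and Fuchs (1940). For the second sum, remove the intervals of radius $\varepsilon/(8\ell)$ around the points $\operatorname{Re}a_l$. Its integral over the rest of $\R$ is at most $16\ell^2/\varepsilon$. So it is at most $64\ell^2/\varepsilon^2$ outside a set of measure $\varepsilon/2$. This proves the case $d=1$.

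The same statement holds, with $4\Lambda$ and $2\varepsilon$, for univariate polynomials with values in a finite-dimensional complex Hilbert space. To see this, let $\Gamma$ be a standard complex Gaussian vector. Suppose that $\|P(s+\omega)\|>4\Lambda\|P(s)\|$ for some $\omega$ with $|\omega|\le L/\ell$. With probability at least $1/2$ we have both $|\langle P(s+\omega),\Gamma\rangle|\ge\|P(s+\omega)\|/2$ and $|\langle P(s),\Gamma\rangle|\le2\|P(s)\|$. Then $s$ is exceptional for the scalar polynomial $\langle P,\Gamma\rangle$. Fubini's theorem proves the claim.

For general $d$ let $N_l(s)$ be the mean of $|P(s+\omega)|^2$ over the torus
\[
|\omega_1|=\dots=|\omega_l|=2L/\ell,\qquad\omega_{l+1}=\dots=\omega_d=0 .
\]
Apply the vector-valued statement in the variable $s_l$, with the other coordinates fixed and with values in the polynomials in $\omega_1,\dots,\omega_{l-1}$. It gives $N_l(s)\le\Lambda'N_{l-1}(s)$ outside a subset of $[-1,1]^d$ of measure $\varepsilon/d$, where $\Lambda'=\Lambda'(d,\varepsilon,L)$. We have $N_0=|P|^2$, and by Cauchy's formula the supremum in the assertion is at most $2^dN_d(s)^{1/2}$. \qed

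\begin{lemma}
\label{le7}
Fix $h$, and consider the SVM with or without offset. Let $N$ be the number of support vectors with $Y_i=g^*(X_i)$. Let $V$ be the conditional probability of $Yf_{n,h}(X)<1$ given the sample and given $Y=g^*(X)$. Then for $a>0$ and $v\in(0,1)$
\[
\PROB\{N\ge a,\ V\le v\}\le2^{-a}(1-v)^{-n}.
\]
\end{lemma}

\proof Condition on $I=\{i:Y_i=g^*(X_i)\}$ and on the observations outside $I$. The observations in $I$ are then independent, with the law of $(X,Y)$ given $Y=g^*(X)$. For each of them draw an independent copy, and compute the SVM of the enlarged sample. Let $\mathcal E$ be the event that its support vectors include at least $a$ of the original observations in $I$ and none of the copies.

If $N\ge a$ and $V\le v$, then with conditional probability at least $(1-v)^n$ all copies satisfy the constraint for $f_{n,h}$. In that case (\ref{kkt}) shows that the solution is unchanged, so $\mathcal E$ occurs. Hence
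\[
\PROB(\mathcal E)\ge(1-v)^n\,\PROB\{N\ge a,\ V\le v\}.
\]
On the other hand, the SVM of the enlarged sample depends only on the unordered pairs. Given these pairs, independent fair coins decide which member of each pair is the original. Therefore $\PROB(\mathcal E)\le2^{-a}$. \qed

\noindent\textbf{Proof of Theorem \ref{th2}.} We have
\[
R(f_{n,h})-R^*\ge\int_{\{g^*f_{n,h}\le0\}}|p_1-p_{-1}|\,dx,
\]
and $p_1\ne p_{-1}$ almost everywhere. So it suffices to find $c'>0$ such that almost surely, for large $n$ and all $h\in H_n$, the rescaled SVM satisfies
\begin{equation}
\label{goal}
\vol\{x\in\Omega:\ g^*(x)f(x)\le0\}\ge c'n .
\end{equation}
Let $\delta$ be as in Theorem~\ref{th1}, assume $\#H_n\le e^{\delta n/10}$, and put $\delta_1=\delta/(16B)$. By Lemma~\ref{le4} there is $m_0$ such that, for large $n$, the points which are not $m_0$-regular have measure at most $\delta_1n/4$. From now on ``regular'' refers to this $m_0$. Let $m_*\in[m_0,2m_0)$ be a scale. We divide the proof into five steps.

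\emph{In the first step of the proof} we reduce (\ref{goal}) to a local statement. Call an $m_*$-cube $Q\subset\Omega$ \emph{$a$-mixed} if each of the sets $\{f>0\}$ and $\{f<0\}$ covers at least the fraction $a$ of $Q$. In such a cube
\[
\vol(Q\cap\{g^*f\le0\})\ge a\vol(Q)-\min_{y=\pm1}\vol(Q\cap\{g^*=y\}).
\]
In the original coordinates the $m_*$-cubes are dyadic cubes whose side tends to zero. By Lebesgue's differentiation theorem the sum of the minima over all $Q$ is therefore $o(n)$, and it does not depend on $f$. So (\ref{goal}) holds as soon as $a$-mixed cubes cover measure at least $\delta_1n/2$, for some $a>0$ independent of $n$ and $h$.

We also note a sufficient condition for mixing. Suppose that $Q$ is good and that $|\nabla f|\le\Lambda_1$ on $Q$. Since $Q$ contains both labels, $f$ takes values $\ge1$ and $\le-1$ there. Hence $Q$ is $a$-mixed, with $a$ depending only on $\Lambda_1$, $m_0$ and $d$.

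\emph{In the second step of the proof} we show that almost surely, for large $n$ and all $h\in H_n$ in the range of Theorem~\ref{th1},
\begin{equation}
\label{margin}
\vol\{x\in\Omega:\ g^*(x)f(x)<1\}\ge2\delta_1n .
\end{equation}
By Lemma~\ref{le7},
\[
\PROB\{N\ge\delta n,\ V\le\delta/4\}\le2^{-\delta n}e^{\delta n/2}\le e^{-\delta n/6}.
\]
This bound remains summable after multiplication by $\#H_n$. So Theorem~\ref{th1} and the Borel--Cantelli lemma give $V>\delta/4$. The density of $X$ given $Y=g^*(X)$ is at most $2B$, and (\ref{margin}) follows.

For the next two steps let $w$, $m$ and $\tau$ be as in the proof of Theorem~\ref{th1}. Let $\lambda\ge\lambda_1$, where the constant $\lambda_1\ge C_*$ is so large that $m\ge2m_0$ for large $n$. For large $n$ this includes all bandwidths allowed for the SVM with offset.

\emph{In the third step of the proof} we show that for every regular point $x_0$ there is a polynomial $P$ of degree at most $C_3m$ with
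\begin{equation}
\label{approx}
|f(x_0+ms)-P(s)|\le1\qquad(s\in\C^d,\ |s|\le3\sqrt d).
\end{equation}
Here $C_3$, and the constant $C_w$ below, depend only on $d$, $B$ and $w$.

In the local case (\ref{entire}) and Lemma~\ref{le5} give
\[
|u(x_0+ms)|\le e^{\tau|s|^2}\sum_i\alpha_ie^{-|x_i-x_0|^2/(4\lambda^2)}\le e^{C\lambda^2}e^{\tau|s|^2},
\]
and $\lambda^2\le2m/w$. In the global case we apply (G2) with $Z$ equal to the set of all other sample points. Together with (\ref{fock}) this gives, for every $j$,
\[
\alpha_j\le e^{Cm}\max_{|k|\le Cm}|\mu_k|\le(m/\tau)^{Cm}\|u\|.
\]
By (\ref{norm}) it follows that $\sum_i\alpha_i\le(m/\tau)^{Cm}$. Since $m/\tau\ge e^{10}$, we have in both cases
\[
|u(x_0+ms)|\le(m/\tau)^{C_wm}e^{\tau|s|^2}.
\]
Apply Lemma~\ref{le2} with $\ell=C_3m$ and $C_3=\max\{C_0,2C_w+2\}$, and add $b$ to the Taylor polynomial. This proves (\ref{approx}).

\emph{In the fourth step of the proof} we show (\ref{goal}) for $\lambda\ge\lambda_1$. By (\ref{margin}), either (\ref{goal}) holds with $c'=\delta_1$, or
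\[
\vol\{x\in\Omega:\ |f(x)|<1\}\ge\delta_1n .
\]
Assume the latter. In each $m$-cube of $\Omega$ which contains a regular point, choose one such point $x_0$. Apply Lemma~\ref{le6} to the polynomial in (\ref{approx}), with $\ell=C_3m$, $L=4m_0C_3$ and $\varepsilon=\delta_1/4$. The exceptional points $x=x_0+ms$ of all these cubes have total measure at most $\delta_1n/4$. Hence there is a set of measure at least $\delta_1n/2$ of points $x$ which are regular, not exceptional, and satisfy $|f(x)|<1$.

For such a point $|P(s)|\le2$. By Lemma~\ref{le6} and (\ref{approx}), we have $|f|\le2\Lambda+1$ on the complex polydisc of radius $4m_0$ around $x$. Cauchy's inequality now bounds $|\nabla f|$ by $\sqrt d\,(2\Lambda+1)$ on the $m_*$-cube containing $x$. This cube is good because $x$ is regular. So it is $a$-mixed, with $a$ independent of $n$ and $h$, and the first step gives (\ref{goal}).

\emph{In the fifth step of the proof} we show (\ref{goal}) for $\lambda<\lambda_1$, where there is no offset. The $m_*$-cubes which contain a regular point are good and cover at least half of $\Omega$. Let $Q$ be one of them. By Lemma~\ref{le5} there is $C_4$, depending only on $d$, $B$, $m_0$ and $\lambda_1$, such that
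\begin{equation}
\label{small}
\sum_i\alpha_ie^{-|x-x_i|^2/(4\lambda^2)}\le C_4\qquad(x\in Q).
\end{equation}
In particular $|\nabla f|\le C_4/\lambda$ on $Q$. For any fixed $\lambda_2>0$, the first step therefore settles the range $\lambda_2\le\lambda<\lambda_1$.

It remains to consider $\lambda<\lambda_2$, where we may choose $\lambda_2$. Let $x_l\in Q$. If a polynomial satisfies $p(0)=1$ and $p(t)=0$ with $|t|_\infty\le1$, then $1\le\|p\|_1|t|_\infty$. So (G2) shows that $x_l$ has distance at least $\sigma=e^{-Cm_0}$ from all other sample points. For $x\in Q$ with $|x-x_l|\le\sigma/4$, inequality (\ref{small}) gives
\[
\left|y_lf(x)-\alpha_le^{-|x-x_l|^2/(2\lambda^2)}\right|\le C_4e^{-9\sigma^2/(64\lambda^2)}.
\]
Let $\lambda_2$ be small. Taking $x=x_l$ and using $y_lf(x_l)\ge1$, we get $\alpha_l\ge1/2$. Then for all such $x$
\[
y_lf(x)\ge\tfrac12e^{-2\sigma^2/(64\lambda^2)}-C_4e^{-9\sigma^2/(64\lambda^2)}>0 .
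\]
Since $Q$ contains both labels, it is $a$-mixed, with $a$ depending only on $\sigma$, $m_0$ and $d$. The first step gives (\ref{goal}), and the proof is complete. \qed

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

Bargmann, V. (1961). On a Hilbert space of analytic functions and an associated integral transform, Part I. \emph{Comm. Pure Appl. Math.} 14.

Beaglehole, D., Belkin, M. and Pandit, P. (2023). On the inconsistency of kernel ridgeless regression in fixed dimensions. \emph{SIAM J. Math. Data Sci.} 5.

Belkin, M., Hsu, D. and Mitra, P. (2018). Overfitting or perfect fitting? Risk bounds for classification and regression rules that interpolate. \emph{NeurIPS}.

Belkin, M., Ma, S. and Mandal, S. (2018). To understand deep learning we need to understand kernel learning. \emph{ICML}.

Blumer, A., Ehrenfeucht, A., Haussler, D. and Warmuth, M. K. (1989). Learnability and the Vapnik--Chervonenkis dimension. \emph{J. ACM} 36.

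Boser, B. E., Guyon, I. M. and Vapnik, V. N. (1992). A training algorithm for optimal margin classifiers. \emph{COLT}.

Brudnyi, Yu. A. and Ganzburg, M. I. (1973). On an extremal problem for polynomials in $n$ variables. \emph{Math. USSR Izv.} 7.

Buchholz, S. (2022). Kernel interpolation in Sobolev spaces is not consistent in low dimensions. \emph{COLT}.

Campi, M. C. and Garatti, S. (2023). Compression, generalization and learning. \emph{J. Mach. Learn. Res.} 24.

Devroye, L., Gy\"orfi, L. and Krzy\.zak, A. (1998). The Hilbert kernel regression estimate. \emph{J. Multivariate Anal.} 65.

Donnelly, H. and Fefferman, C. (1988). Nodal sets of eigenfunctions on Riemannian manifolds. \emph{Invent. Math.} 93.

Haas, M., Holzm\"uller, D., von Luxburg, U. and Steinwart, I. (2023). Mind the spikes: Benign overfitting of kernels and neural networks in fixed dimension. \emph{NeurIPS}.

Karhadkar, K., Sietsema, A., Needell, D. and Mont\'ufar, G. (2026). Harmful overfitting in Sobolev spaces. arXiv:2602.00825.

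Kaushik, C., McRae, A. D., Davenport, M. A. and Muthukumar, V. (2023). New equivalences between interpolation and SVMs: Kernels and structured features. arXiv:2305.02304.

Kornowski, G., Yehudai, G. and Shamir, O. (2023). From tempered to benign overfitting in ReLU neural networks. \emph{NeurIPS}.

Li, Y., Zhang, H. and Lin, Q. (2024). Kernel interpolation generalizes poorly. \emph{Biometrika} 111.

Macintyre, A. J. and Fuchs, W. H. J. (1940). Inequalities for the logarithmic derivatives of a polynomial. \emph{J. London Math. Soc.} 15.

Mallinar, N., Simon, J. B., Abedsoltan, A., Pandit, P., Belkin, M. and Nakkiran, P. (2022). Benign, tempered, or catastrophic: A taxonomy of overfitting. \emph{NeurIPS}.

McRae, A. D., Karnik, S., Davenport, M. A. and Muthukumar, V. (2022). Harmless interpolation in regression and classification with structured features. \emph{AISTATS}.

Medvedev, M., Vardi, G. and Srebro, N. (2024). Overfitting behaviour of Gaussian kernel ridgeless regression: Varying bandwidth or dimensionality. arXiv:2409.03891.

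Muthukumar, V., Narang, A., Subramanian, V., Belkin, M., Hsu, D. and Sahai, A. (2021). Classification vs regression in overparameterized regimes: Does the loss function matter? \emph{J. Mach. Learn. Res.} 22.

Rakhlin, A. and Zhai, X. (2019). Consistency of interpolation with Laplace kernels is a high-dimensional phenomenon. \emph{COLT}.

Soudry, D., Hoffer, E., Nacson, M. S., Gunasekar, S. and Srebro, N. (2018). The implicit bias of gradient descent on separable data. \emph{J. Mach. Learn. Res.} 19.

Steinwart, I. (2001). On the influence of the kernel on the consistency of support vector machines. \emph{J. Mach. Learn. Res.} 2.

Steinwart, I. (2002). Support vector machines are universally consistent. \emph{J. Complexity} 18.

Steinwart, I. and Christmann, A. (2008). \emph{Support Vector Machines}. Springer.

Steinwart, I., Hush, D. and Scovel, C. (2006). An explicit description of the reproducing kernel Hilbert spaces of Gaussian RBF kernels. \emph{IEEE Trans. Inform. Theory} 52.

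\endgroup
\end{document}
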